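\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Exponential convergence to the ideal free distribution]{A sharp criterion for exponential convergence\\ to the ideal free distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize
{\bf Abstract.}
The dispersal model of MacCall and Cosner is known to relax exponentially when the resources are strictly positive. We let the resources vanish or change sign. Under a transversality assumption at the boundary of the domain, we find an explicit necessary and sufficient condition for the entropy-entropy production inequality and for uniform exponential decay of the entropy. For nonnegative resources the condition says that the Laplacian is positive at every interior zero. We also show that the asymptotic rate can be chosen independently of the initial datum, and we identify the optimal exponent when no critical value of the resources lies at or slightly below zero.
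\end{quote}

\section{Introduction}

In the model of MacCall \cite{mc90} and Cosner \cite{cosner05}, a population of density $\rho$ feeds on prescribed resources $m(x)$. The fitness $m-\rho$ is both the growth rate and the potential of the velocity field:
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{ll}
\p_t\rho=\dive(\rho\nabla(\rho-m))+\rho(m-\rho) & \text{in }(0,\infty)\times\Omega,\\
\rho\,\p_\nu(\rho-m)=0 & \text{on }(0,\infty)\times\p\Omega,\\
\rho(0)=\rho_0\geq 0 & \text{in }\Omega.
\end{array}
\right.
\end{equation}
Cosner and Winkler \cite{CW} proved well-posedness and stabilization, without a rate. Kondratyev, Monsaingeon and Vorotnikov \cite{KMV} recognized \eqref{eq:pde} as a gradient flow for what is now called the Hellinger-Kantorovich distance. Assuming that $\min_{\Ob}m>0$, they derived a generalized Beckner inequality and deduced that
\begin{equation}\label{eq:KMV}
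\|\rho(t)-m\|_{L^2}\leq e^{-\gamma t}\|\rho_0-m\|_{L^2}
\end{equation}
for $\rho_0\not\equiv0$, where $\gamma>0$ depends on the datum through $\int\min\{\rho_0,m\}$, see \cite[Theorems 7 and 8]{KMV}.

This result has since been extended to systems close enough to equilibrium \cite{KMV2}, to nonlinear fitness functions \cite{KV1}, and to other entropies and $L^p$ norms for related equations \cite{KV2}. In all these convergence theorems the equilibrium is strictly positive. Mielke and Zhu \cite{MZ} obtain global decay for Hellinger-Kantorovich flows of divergences $\int\varphi(\rho/\pi)\,\pi$, a class which does not contain the entropy of \eqref{eq:pde} for nonconstant $m$. Without reaction, compactly supported equilibria are covered by the Bakry-\'Emery method \cite{otto01,CJMTU,ACM}, which requires $-m$ to be uniformly convex.

Positivity of $m$ excludes barren and hostile regions, and it is essential in the arguments of \cite{KMV,KV1}. Once it is dropped, the ideal free distribution becomes $m_+$ and the equation stays degenerate at equilibrium. The habitat $\{m>0\}$ may also split into patches with singular boundaries, some of which are never colonized.

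Here we determine for which $m$ the estimate \eqref{eq:KMV} survives, in its natural formulation as a decay of the entropy. We only assume that $m\in\mathcal C^2(\Ob)$ is positive somewhere and has no critical zero on $\p\Omega$. The answer (Theorem~\ref{th:main}) is that the estimate holds \emph{if and only if} the Hessian of $m$ has a positive eigenvalue at each critical zero and $m_-\leq C|\nabla m|^2$ near the zero set. When the first condition fails, all solutions starting strictly above $m_+$ converge more slowly than any exponential (Theorem~\ref{th:slow}). When both hold, every solution converges with an exponent that depends only on $\Omega$ and $m$ (Theorem~\ref{th:all}). Finally, Theorem~\ref{th:sharp} gives the optimal exponent for a class of resources that includes all the positive ones and many sign-changing ones.

The main new ingredient is a nonlinear Hardy inequality (Proposition~\ref{prop:hardy}) whose weight is the unknown density itself. As in the classical proof of Hardy's inequality, we integrate the divergence of a suitable field. Our field involves a derivative of $m$ truncated at the height $\sqrt{\max\{\rho,m/2\}}$, and this choice gives a favorable sign to the terms that the dissipation cannot control. Away from the zeros of $m$ we argue on level sets of the fitness, in the spirit of \cite{KV1}. The idea that a weighted spectral gap governs the asymptotics of a nonlinear diffusion is familiar, see e.g.\ \cite{BBDGV}.

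Section~\ref{sec:model} sets up the problem and states the criterion. Sufficiency is proved in Section~\ref{sec:ineq} and necessity in Section~\ref{sec:obstr}. Section~\ref{sec:rates} deals with arbitrary initial data and with the optimal exponent. The basic properties of weak solutions are verified in the Appendix (Section~\ref{sec:app}).

\subsection*{Notation and conventions}
\begin{itemize}
\item $\Omega\subset\R^d$ is open, bounded and connected, with smooth boundary and outer unit normal $\nu$. Integrals are over $\Omega$ unless indicated otherwise, and $s_\pm=\max\{\pm s,0\}$. We fix $q\in(2,\infty)$ such that $H^1(\Omega)\subset L^q(\Omega)$.
\item $m\in\mathcal C^2(\Ob)$ and $\max m>0$. We put
$$Z=\{x\in\Ob:\ m(x)=0\},\qquad \omega=\{x\in\Ob:\ m(x)>0\}.$$
The connected components $\omega_i$ of $\omega$ are the \emph{patches}. They are relatively open in $\Ob$, and each $m\one_{\omega_i}$ is Lipschitz with gradient $\one_{\omega_i}\nabla m$.
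\item A point $x\in\Ob$ is \emph{critical} if $\nabla m(x)=0$, or if $x\in\p\Omega$ and $\nabla m(x)$ is a positive multiple of $\nu(x)$. The critical points form a closed set. At any other point there is an \emph{ascent direction}, that is, a unit vector $e$ with $\p_em(x)>0$ which also satisfies $e\cdot\nu(x)<0$ if $x\in\p\Omega$.
\item A density $\rho$ is \emph{admissible} if $0\leq\rho\in H^1\cap L^\infty(\Omega)$. We always write
$$w=\rho-m,\qquad \sigma=\rho-m_+ .$$
Note that $\sigma\leq\rho$, $\sigma\leq w$ and $|\sigma|\leq|w|$.
\item The positive constants $c,C$ may change from line to line and may depend on $\Omega$ and $m$.
\end{itemize}

\section{The model with general resources}\label{sec:model}

\subsection{Weak solutions and first properties}
Initial data are always nonnegative and belong to $L^\infty(\Omega)$.

\begin{defi}
A \emph{weak solution} of \eqref{eq:pde} is a nonnegative function
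$$\rho\in L^\infty_{\rm loc}([0,\infty)\times\Ob)\cap L^2_{\rm loc}([0,\infty);H^1(\Omega)),\qquad \p_t\rho\in L^2_{\rm loc}([0,\infty);H^1(\Omega)^*),$$
such that $\rho(0)=\rho_0$ and, for a.e.\ $t>0$,
\begin{equation}\label{eq:weak}
\forall\varphi\in H^1(\Omega):\qquad \langle\p_t\rho,\varphi\rangle=-\int\rho\,(\nabla w\cdot\nabla\varphi+w\varphi).
\end{equation}
\end{defi}

The functional $\frac12\int w^2$ is minimized among nonnegative densities by $m_+$. We therefore define the \emph{entropy} and its \emph{dissipation} as
\begin{equation}\label{eq:ED}
\E(\rho)=\frac12\int(w^2-m_-^2)=\frac12\int\sigma^2+\int\rho\, m_-,\qquad
\D(\rho)=\int\rho\,(|\nabla w|^2+w^2).
\end{equation}
The dissipation vanishes at $m\one_U$ for any union $U$ of patches. To exclude these states we need a lower bound on the \emph{occupancy}
$$
\theta(\rho)=\inf_i\frac{\int_{\omega_i}\min\{\rho,m\}}{\int_{\omega_i}m}\in[0,1].
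$$

The next lemma is essentially known, cf.\ \cite{CW,KMV,KMV2}. It is proved in the Appendix under our assumptions.

\begin{lem}\label{lem:basic}
Every initial datum generates a unique weak solution, and the following hold.
\begin{enumerate}[(a)]
\item Ordered data give ordered solutions. Each of the bounds $\rho\geq m_+$ and $\rho\leq(m+k)_+$, where $k\geq0$ is a constant, is preserved in time. In particular, solutions are globally bounded.
\item If $g\in\mathcal C^1(\R)$ and $\Gamma'=g$, then $\int\Gamma(w)$ is locally absolutely continuous in time and
$$\frac d{dt}\int\Gamma(w)=-\int\rho\,\big(g'(w)|\nabla w|^2+wg(w)\big).$$
In particular, $\frac d{dt}\E(\rho)=-\D(\rho)$.
\item For every patch, $t\mapsto\int_{\omega_i}\min\{\rho(t),m\}$ is nondecreasing.
\end{enumerate}
\end{lem}

\subsection{Characterization of exponential decay}
From now on we assume that
\begin{equation}\tag{H0}\label{H0}
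\text{no point of }Z\cap\p\Omega\text{ is critical}.
\end{equation}
This is void if $m$ does not vanish on $\p\Omega$, and it holds if $0$ is a regular value of $m|_{\p\Omega}$. It puts no restriction on the interior zeros. The two decisive conditions are
\begin{gather}
\nabla^2m(x)\text{ has a positive eigenvalue at every critical point }x\in Z,\tag{H1}\label{H1}\\
m_-\leq C|\nabla m|^2\text{ in some neighborhood of }Z\text{ in }\Ob.\tag{H2}\label{H2}
\end{gather}

\begin{theo}\label{th:main}
Under \eqref{H0} the following statements are equivalent.
\begin{enumerate}[(i)]
\item Conditions \eqref{H1} and \eqref{H2} hold.
\item For every $\vartheta\in(0,1]$ there is $\gamma=\gamma(\vartheta,\Omega,m)>0$ such that
$$\D(\rho)\geq2\gamma\,\E(\rho)\qquad\text{for all admissible $\rho$ with }\theta(\rho)\geq\vartheta.$$
\item For every $\vartheta\in(0,1]$ there is $\gamma=\gamma(\vartheta,\Omega,m)>0$ such that all weak solutions with $\theta(\rho_0)\geq\vartheta$ satisfy
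$$\forall t\geq0:\qquad \E(\rho(t))\leq e^{-2\gamma t}\E(\rho_0).$$
\item There are $C,\gamma>0$ such that $\E(\rho(t))\leq Ce^{-2\gamma t}\E(\rho_0)$ for all $t\geq0$ and all weak solutions with $\rho_0\geq m_+$.
\end{enumerate}
\end{theo}

\noindent If $m>0$ in $\Ob$, then $Z$ is empty, all three hypotheses are void, and (iii) is exactly \eqref{eq:KMV}.

\begin{rmk}
Conditions \eqref{H1} and \eqref{H2} are local, and they hold near any zero that is not critical. Near an interior zero at the origin of $\R^2$ they hold for the models $x_1^2$, $x_1^2+x_2^4$ and $x_1^2-x_2^2$. The first one fails for $|x|^4$, $x_1^3$ and $-|x|^2$. For $x_1^2-x_2^4$ only the second one fails.
\end{rmk}

\section{The entropy-entropy production inequality}\label{sec:ineq}

In this section $\rho$ is an admissible density and $\D=\D(\rho)$. We estimate the two terms of $\E$ in \eqref{eq:ED} one after the other.

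\subsection{Level sets}
We begin with the region where $\rho$ is far from $m_+$.

\begin{lem}\label{lem:level}
Let $k,\vartheta>0$ and let $K\subset\omega$ be compact. Then
\begin{align}
|\{\sigma>k\}|&\leq C_k\,\D^{q/2},\label{eq:up}\\
|K\cap\{\sigma<-k\}|&\leq C_{k,K,\vartheta}\,\D^{q/2}\qquad\text{if }\theta(\rho)\geq\vartheta.\label{eq:down}
\end{align}
Both bounds remain true with $\D$ in place of $\D^{q/2}$.
\end{lem}

\begin{proof}
On $S=\{\sigma>k/2\}$ we have $\rho,w\geq k/2$, so $|S|\leq8\D/k^3$ and
$$
\|(\sigma-k/2)_+\|_{H^1}^2\leq\int_S\big(2|\nabla w|^2+2|\nabla m|^2+w^2\big)\leq C_k\D.
$$
The Sobolev and Chebyshev inequalities give \eqref{eq:up}.

The set $K$ meets finitely many patches, so for \eqref{eq:down} we may assume $K\subset\omega_i$. Since $\p\Omega$ is smooth, $\omega_i\cap\Omega$ is connected. Cover a large compact subset of $\omega_i$ by finitely many small balls, intersect them with $\Omega$, and join them by chains of balls. This yields a connected open set $G$, a finite union of Lipschitz domains, with
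$$K\cap\Omega\subset G\subset\Omega,\qquad\overline G\subset\omega_i,\qquad\int_{\omega_i\setminus G}m\leq\frac\vartheta2\int_{\omega_i}m=:c_1.$$
Put $s=\min\{k,\frac12\inf_Gm\}$, $z=\min\{w_-,s\}$ and $G_1=G\cap\{z<s\}$. On $G_1$ we have $\rho\geq s$, while $|w|\geq s$ and $\nabla z=0$ a.e.\ on $G\setminus G_1$. Hence
$$
\int_G|\nabla z|^2+\int_{G_1}z^2\leq\frac\D s,\qquad
c_1\leq\int_G\min\{\rho,m\}\leq\|m\|_\infty|G_1|+\frac\D{s^2}.
$$
If $\D\geq c_1s^2/2$, then \eqref{eq:down} is trivial. Otherwise $|G_1|\geq c_1/(2\|m\|_\infty)$, and the Poincar\'e-Sobolev inequality on $G$ gives $\|z\|^2_{L^q(G)}\leq C\D$. As $z=s$ on $K\cap\{\sigma<-k\}$, we obtain \eqref{eq:down}. The last assertion holds because both measures are at most $|\Omega|$.
\end{proof}

\subsection{A nonlinear Hardy inequality}

\begin{prop}\label{prop:hardy}
Assume \eqref{H0} and \eqref{H1}, and let $\theta(\rho)\geq\vartheta>0$. Then
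\begin{equation}\label{eq:hardy}
\int|\rho-m_+|^2\leq C_\vartheta\,\D.
\end{equation}
If $Z$ contains no critical point, then there is $\eta_0=\eta_0(\Omega,m)>0$ such that also
\begin{equation}\label{eq:hardy2}
\int_{\{|m|\leq\eta,\ \sigma\leq\eta\}}\sigma^2\leq C_\vartheta\sqrt\eta\;\D\qquad\text{for }0<\eta\leq\eta_0.
\end{equation}
\end{prop}

\begin{proof}
Set
$$r=\max\{\rho,m/2\},\qquad\tau=r-m_+,\qquad A=\{\rho\geq m/2\}.$$
On $A$ we have $r=\rho$ and $\tau=\sigma$. On $A^c=\Omega\setminus A$ we have $m>0$, $r=m/2$ and $\tau=-m/2$. It follows that $|\tau|\leq r$ and $|\sigma|\leq2|\tau|$ everywhere.

\emph{Step 1: a pointwise inequality.} Fix a unit vector $e$, denote $\p_e$ by a prime, and let $p=m'$. For $\eps>0$ define
$$
R=r+\eps,\qquad P=\max\big\{-\sqrt R,\min\{p,\sqrt R\}\big\},\qquad F=\tau^2P.
$$
These functions belong to $H^1\cap L^\infty$, and $Pp\geq0$. Almost everywhere,
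$$
\begin{array}{lll}
\tau'=w', & r'=w'+p & \text{on }A\cap\{m>0\},\\
\tau'=w'+p, & r'=w'+p & \text{on }\{m\leq0\},\text{ where }\tau\geq0,\\
\tau'=-p/2, & r'=p/2 & \text{on }A^c,\text{ where }\tau<0.
\end{array}
$$
In each case the contribution of $p$ to $P\tau\tau'$ is nonnegative, so
$$2P\tau\tau'\geq-2|\tau|\sqrt R\,|w'|\one_A.$$
On $\{p^2\leq R\}$ we have $P'=m''$ a.e. On $\{p^2>R\}$,
$$
P'=\frac{\operatorname{sgn}(p)\,r'}{2\sqrt R}\geq\frac{|p|}{4\sqrt R}-\frac{|w'|\one_A}{2\sqrt R}.
$$
Using $\tau^2\leq|\tau|R$ we arrive at
\begin{equation}\label{eq:point}
F'\geq h\tau^2-\frac52|\tau|\sqrt R\,|\nabla w|\one_A,\qquad
h=\begin{cases}m''&\text{if }p^2\leq R,\\ |p|/(4\sqrt R)&\text{if }p^2>R.\end{cases}
\end{equation}

\emph{Step 2: integration near a zero.} Let $x_0\in Z$. If $x_0$ is critical, then it lies in $\Omega$ by \eqref{H0}. By \eqref{H1} we can choose $e$ and a ball $B\Subset\Omega$ around $x_0$ on which $m''\geq a>0$. Then $h\geq\min\{a,1/4\}$ on $B$.

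If $x_0$ is not critical, we take an ascent direction $e$ and a ball $B$ around $x_0$ such that $p\geq a>0$ on $B\cap\Ob$ and $e\cdot\nu<0$ on $B\cap\p\Omega$. Since $p^2\leq R$ forces $R\geq a^2$, we now have $h\geq\frac a4R^{-1/2}-CR$ on $B\cap\Omega$.

Let $0\leq\chi\in\mathcal C_c^\infty(B)$ be equal to $1$ near $x_0$. In both cases $\chi F\,e\cdot\nu\leq0$ on $\p\Omega$, whence
$$\int\chi F'\leq-\int F\chi'\leq C\int\tau^2\sqrt R.$$
Put $J=\D+\int r\tau^2$. By the Cauchy-Schwarz inequality, both $\int\tau^2\sqrt r$ and $\int_A|\tau|\sqrt r|\nabla w|$ are at most $\|\tau\|_{L^2}\sqrt J$. Inserting \eqref{eq:point} and letting $\eps\to0$, we find in the critical case
\begin{equation}\label{eq:loc}
\int\chi\tau^2\leq C\big(J+\|\tau\|_{L^2}\sqrt J\big),
\end{equation}
and in the noncritical case, with the convention $0/0=0$,
\begin{equation}\label{eq:loc2}
\int\chi\frac{\tau^2}{\sqrt r}\leq C\big(J+\|\tau\|_{L^2}\sqrt J\big).
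\end{equation}
The latter implies \eqref{eq:loc}, because $1\leq r^{-1/2}+r$.

\emph{Step 3: conclusion.} By compactness, finitely many of the functions $\chi$ have sum at least $1$ on a relatively open neighborhood $N$ of $Z$. Outside $N$ we have $|m|\geq c$. Where $m\geq c$ we use $\tau^2\leq2r\tau^2/c$, and where $m\leq-c$ we use $\tau^2=\rho^2\leq\rho w^2/c$. Summing these bounds and \eqref{eq:loc}, and applying Young's inequality, we get
$$\|\tau\|^2_{L^2}\leq C_0J,\qquad C_0=C_0(\Omega,m).$$
Next, $r\tau^2\leq\rho w^2$ on $A$. For $\delta>0$ we have $r\leq\delta$ on $A^c\cap\{m<\delta\}$ and $\sigma<-\delta/2$ on $A^c\cap\{m\geq\delta\}$. Lemma~\ref{lem:level} with $K=\{m\geq\delta\}$ therefore gives
$$J\leq\delta\|\tau\|_{L^2}^2+C_{\delta,\vartheta}\D.$$
The choice $\delta=1/(2C_0)$ yields $\|\tau\|^2_{L^2}+J\leq C_\vartheta\D$, and \eqref{eq:hardy} follows.

If no zero is critical, \eqref{eq:loc2} now gives $\int_N\tau^2/\sqrt r\leq C_\vartheta\D$. For small $\eta$ the set in \eqref{eq:hardy2} is contained in $N\cap\{r\leq2\eta\}$, which proves \eqref{eq:hardy2}.
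\end{proof}

\subsection{The hostile region}
Let $X$ be a Lipschitz vector field on $\Ob$ that vanishes on $\{m\geq0\}$ and satisfies $X\cdot\nu\leq0$ on $\p\Omega$. Then $\dive X=0$ a.e.\ on $\{m\geq0\}$. Writing $\rho\nabla m=\frac12\nabla\rho^2-\rho\nabla w$ and integrating by parts, we obtain
\begin{equation}\label{eq:X}
\int\rho X\cdot\nabla m\leq-\int\rho X\cdot\nabla w+C_X\int_{\{m<0\}}\sigma^2.
\end{equation}

\begin{prop}\label{prop:hostile}
Assume \eqref{H0} and \eqref{H2}. Then $\int\rho\,m_-\leq C\big(\D+\int\sigma^2\big)$.
\end{prop}

\begin{proof}
Let $x_0\in Z$, and let $\chi\geq0$ be a cutoff with small support that equals $1$ near $x_0$. If $x_0\in\p\Omega$, take an ascent direction $e$ and put $X=\chi m_-e/\p_em$. If $x_0\in\Omega$, take $\chi\in\mathcal C^\infty_c(\Omega)$ and put
$$X=\chi\,m_-\frac{\nabla m}{|\nabla m|^2}\ \text{ on }\{m<0\},\qquad X=0\ \text{ elsewhere}.$$
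By \eqref{H2} this field satisfies $|X|\leq C\sqrt{m_-}$, so it is continuous. On the open set $\{m<0\}$ its derivative is bounded, since $m_-/|\nabla m|^2$ is bounded on the support of $\chi$. Hence it is Lipschitz.

In both cases \eqref{eq:X} applies, $X\cdot\nabla m=\chi m_-$, and $|X|^2\leq Cm_-$. Thus
$$\int\chi\rho\,m_-\leq C\Big(\D\int\rho\,m_-\Big)^{1/2}+C\int\sigma^2.$$
We cover $Z$ using finitely many such cutoffs. On the rest of $\{m<0\}$ we have $w\geq m_-\geq c$, so $\rho m_-\leq\rho w^2/c$. Summation and Young's inequality finish the proof.
\end{proof}

\section{Obstructions to exponential decay}\label{sec:obstr}

\subsection{A local bound for the excess mass}
Here we consider solutions with $\rho_0\geq m_+$, so that $\sigma\geq0$ at all times. One checks directly that
\begin{equation}\label{eq:ident}
\rho\nabla w=\nabla\big(\sigma(m_++\sigma/2)\big)-\sigma\nabla m,\qquad \rho w=\sigma(|m|+\sigma).
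\end{equation}
Taking $\varphi=1$ in \eqref{eq:weak} gives $\frac d{dt}\int\sigma\leq-|\Omega|^{-1}(\int\sigma)^2$. Therefore, whatever $m$ is,
\begin{equation}\label{eq:alg}
\int\sigma(t)\leq\min\Big\{\int\sigma(0),\ \frac{|\Omega|}t\Big\}.
\end{equation}
Lower bounds come from following the mass along the gradient lines of $m$.

\begin{lem}\label{lem:ball}
Let $\dot\xi=\nabla m(\xi)$ and $\ell(t)=\ell_0e^{at}$ with $\ell_0,a>0$. Assume that for $t\in[0,T]$ the ball $B_t=B(\xi(t),\ell(t))$ is compactly contained in $\Omega$ and that $\nabla^2m\leq a\operatorname{Id}$ on $B_t$. Put
$$\zeta(t,x)=\Big(1-\frac{|x-\xi(t)|^2}{\ell(t)^2}\Big)_+^2,\qquad y(t)=\int\sigma\zeta.$$
Then, with $C_d=2d(d+2)$, for a.e.\ $t\in(0,T)$
$$\dot y\geq-\int\sigma\zeta\Big(|m|+\sigma+C_d\,\frac{m_++\sigma}{\ell^2}\Big).$$
\end{lem}

\begin{proof}
The function $\zeta$ is of class $\mathcal C^{1,1}$, so \eqref{eq:weak} and \eqref{eq:ident} give
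$$\dot y=\int\sigma\big[\p_t\zeta+\nabla m\cdot\nabla\zeta+(m_++\sigma/2)\Delta\zeta-(|m|+\sigma)\zeta\big].$$
On $B_t$, with $s=\sqrt\zeta$,
$$\p_t\zeta+\nabla m\cdot\nabla\zeta=\frac{4s}{\ell^2}\Big(a|x-\xi|^2-(x-\xi)\cdot(\nabla m(x)-\nabla m(\xi))\Big)\geq0.$$
Moreover $\ell^2\Delta\zeta=8(1-s)-4ds$. This is negative only if $s>2/(d+2)$, and then it is at least $-4ds\geq-C_d\zeta$.
\end{proof}

\subsection{Subexponential convergence}

\begin{theo}\label{th:slow}
Assume that \eqref{H0} holds and \eqref{H1} fails. If $\rho_0\geq m_++k_0$ for some constant $k_0>0$, then $\rho(t)\to m_+$ in $L^1(\Omega)$, but
$$\lim_{t\to\infty}\frac1t\log\|\rho(t)-m_+\|_{L^1}=0.$$
\end{theo}

\begin{proof}
In view of \eqref{eq:alg} only a lower bound is needed. There is $x_0\in\Omega$ with $m(x_0)=0$, $\nabla m(x_0)=0$ and $\nabla^2m(x_0)\leq0$. Let $b=1+\|\nabla^2m\|_\infty$. Given $\eps\in(0,1)$, choose $L\leq1$ so that $B(x_0,L)\Subset\Omega$ and, on this ball,
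$$\nabla^2m\leq\eps\operatorname{Id},\qquad|m|\leq\eps,\qquad-b|x-x_0|^2\leq m\leq\eps|x-x_0|^2.$$
For $T>0$ put $\ell_0=Le^{-\eps T}$ and $k=\eps\ell_0^2$. Let $\tilde\rho$ be the solution with datum $(m+k)_+$, and $\tilde\sigma=\tilde\rho-m_+$. If $T$ is large then $k\leq k_0$, and Lemma~\ref{lem:basic}(a) gives $0\leq\tilde\sigma\leq\min\{k,\sigma\}$.

We apply Lemma~\ref{lem:ball} to $\tilde\rho$, with $\xi\equiv x_0$ and $a=\eps$. On $B_t$ both $m_+$ and $\tilde\sigma$ are at most $\eps\ell(t)^2$, so $\dot y\geq-(2+2C_d)\eps y$ on $(0,T)$. At $t=0$ we have $\tilde\sigma\geq k/2$ and $\zeta\geq1/4$ for $|x-x_0|^2\leq k/(2b)$. Hence $y(0)\geq ck^{1+d/2}$ and
$$\int\sigma(T)\geq y(T)\geq c_\eps\,e^{-(d+4+2C_d)\eps T},$$
where $c_\eps>0$ does not depend on $T$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
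Propositions~\ref{prop:hardy} and \ref{prop:hostile} show that (i) implies (ii). By Lemma~\ref{lem:basic}(b),(c) and Gr\"onwall's lemma, (ii) implies (iii). The case $\vartheta=1$ of (iii) gives (iv), and (iv) implies \eqref{H1} by Theorem~\ref{th:slow}.

It remains to derive \eqref{H2} from (iv). Fix $T$ such that
\begin{equation}\label{eq:half}
\E(\rho(T))\leq\tfrac12\E(\rho_0)\qquad\text{whenever }\rho_0\geq m_+,
\end{equation}
and suppose that \eqref{H2} fails.

\emph{Step 1: a slow gradient line.} There are points $x_n\to x_0\in Z$ with $\mu_n:=-m(x_n)>0$ and $|\nabla m(x_n)|^2=o(\mu_n)$. Then $\nabla m(x_0)=0$, so $x_0\in\Omega$ by \eqref{H0}. Let $b=1+\|\nabla^2m\|_\infty$. Along the solution of $\dot\xi=\nabla m(\xi)$ with $\xi(0)=x_n$ we have $|\nabla m(\xi(t))|\leq e^{bt}|\nabla m(x_n)|$. For large $n$ this curve thus stays in $\Omega$ up to time $T$, and $m(\xi(t))=-\mu_n+o(\mu_n)$ uniformly on $[0,T]$.

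We fix a large $n$, write $\mu=\mu_n$, and take $a=b$ and a small $\ell_0$ in Lemma~\ref{lem:ball}, in such a way that
$$e^{-1.1\mu T}\geq0.9,\qquad B_t\Subset\Omega,\qquad 0.9\mu\leq-m\leq1.1\mu\ \text{ on }B_t\quad(0\leq t\leq T).$$
From here on the constants may depend on these choices.

\emph{Step 2: a small colony.} Let $\beta\geq0$ be bounded, with $\int\beta=1$ and support in $\{\zeta(0,\cdot)\geq0.9\}$. Consider the solution with $\rho_0=m_++\eta\beta$, where $\eta\to0^+$. These solutions are bounded uniformly in $\eta$, we have $\int\sigma(t)\leq\eta$ by \eqref{eq:alg}, and
\begin{equation}\label{eq:E0}
\int_0^T\D(\rho(t))\,dt\leq\E(\rho_0)\leq1.1\mu\eta+C\eta^2.
\end{equation}
For $k>0$, interpolating between $|\{\sigma>k\}|\leq\eta/k$ and \eqref{eq:up} gives $|\{\sigma>k\}|\leq C_k\eta^{1-2/q}\D$. Therefore
$$\int_0^T\!\!\int\sigma^2\leq kT\eta+C_k\eta^{2-2/q}.$$
Since $k$ is arbitrary and $q>2$, the left-hand side is $o(\eta)$.

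As $m_+=0$ on $B_t$, Lemma~\ref{lem:ball} yields $\dot y\geq-1.1\mu y-C\int\sigma^2$. Together with $y(0)\geq0.9\eta$ this gives $y(T)\geq0.81\eta-o(\eta)$, and so
$$\E(\rho(T))\geq\int\rho(T)\,m_-\geq0.9\mu\,y(T)\geq0.729\mu\eta-o(\eta).$$
For small $\eta$ this contradicts \eqref{eq:half} and \eqref{eq:E0}.
\end{proof}

\section{Rates for arbitrary initial data}\label{sec:rates}

\subsection{A rate independent of the datum}
Given a weak solution, let $U$ be the union of those patches on which $\rho(t)$ has positive mass for some $t\geq0$. In particular, $m\one_U=m_+$ if $\rho_0$ has positive mass on every patch.

\begin{theo}\label{th:all}
Assume \eqref{H0}, \eqref{H1} and \eqref{H2}. Then there are finitely many patches, and there is $\gamma_*=\gamma_*(\Omega,m)>0$ such that every weak solution satisfies
$$\forall t\geq0:\qquad\|\rho(t)-m\one_U\|_{L^2}\leq C_{\rho_0}e^{-\gamma_*t}.$$
\end{theo}

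\begin{proof}
Each patch contains a local maximum point of $m$, which is critical. If there were infinitely many patches, these points would accumulate at a critical point $x_0$ with $m(x_0)\geq0$. The patches being open and disjoint, $x_0\in Z$. Then $x_0\in\Omega$ by \eqref{H0} and $\nabla^2m(x_0)\leq0$ by continuity, contradicting \eqref{H1}.

Now put $\hat\rho=\rho+m\one_{\omega\setminus U}$. On $\omega\setminus U$ we have $\rho=0$ and $\hat\rho=m$, so the integrand in \eqref{eq:weak} vanishes there for both functions. Elsewhere the two functions and their gradients agree a.e. Hence $\hat\rho$ is a weak solution, and $\hat\rho-m_+=\rho-m\one_U$.

By Lemma~\ref{lem:basic}(c) and the finiteness just proved, $\theta(\hat\rho(t_0))>0$ for some $t_0$. Theorem~\ref{th:main}(iii) gives $\E(\hat\rho(t))\to0$, so $\theta(\hat\rho(t))\geq1/2$ for large $t$. A second application of (iii) proves the claim with $\gamma_*=\gamma(1/2,\Omega,m)$.
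\end{proof}

If $m\geq0$, then \eqref{H2} is automatic and $\nabla^2m\geq0$ at the interior zeros. Theorems~\ref{th:slow} and \ref{th:all} then combine into a criterion for individual solutions.

\begin{cor}\label{cor:nonneg}
Let $m\geq0$ satisfy \eqref{H0}. Every weak solution converges exponentially in $L^2(\Omega)$ to a steady state if and only if $\Delta m>0$ at every zero of $m$ in $\Omega$.
\end{cor}

\begin{rmk}
If \eqref{H1} holds and \eqref{H2} fails, Theorem~\ref{th:main} rules out uniform decay of the entropy. We do not know whether each solution may still converge exponentially with its own constant. We also leave aside critical zeros on $\p\Omega$.
\end{rmk}

\subsection{The optimal exponent}
Define
$$
\lambda=\inf_\phi\frac{\int m\,(|\nabla\phi|^2+\phi^2)}{\int\phi^2},\qquad
\kappa=\inf\{|m(x)|:\ x\text{ critical},\ m(x)<0\},
$$
where $\phi\not\equiv0$ ranges over the Lipschitz functions on $\Ob$ with compact support in $\omega$, and $\inf\emptyset=\infty$. For positive $m$, the number $\lambda$ is the first Neumann eigenvalue of $-\dive(m\nabla\,\cdot)+m$.

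\begin{theo}\label{th:sharp}
Assume that $Z$ contains no critical point. Then $\lambda,\kappa>0$, and every weak solution satisfies
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\frac1t\log\|\rho(t)-m\one_U\|_{L^2}\leq-\min\{\lambda,\kappa/2\}.
\end{equation}
If $\kappa\geq2\lambda$, this exponent is optimal: whenever $\rho_0\geq m_++k_0$ with $k_0>0$,
$$\lim_{t\to\infty}\frac1t\log\|\rho(t)-m_+\|_{L^2}=-\lambda.$$
\end{theo}

\noindent The condition $\kappa\geq2\lambda$ holds, for instance, if $m\geq0$, or if $m$ is concave and $\Omega$ is convex.

\begin{proof}
Conditions \eqref{H0}, \eqref{H1} and \eqref{H2} are satisfied. We have $\kappa>0$ because the critical set is closed, and $\lambda>0$ by applying \eqref{eq:hardy} to $\rho=m_++\eps\phi$ with $\eps\to0$. Fix $0<\Lambda<\min\{2\lambda,\kappa\}$.

\emph{Step 1: a modified entropy.} The compact set $\{-\Lambda\leq m\leq0\}$ contains no critical point. Summing ascent directions multiplied by cutoffs, we obtain a smooth field $Y$ such that $Y\cdot\nu\leq0$ on $\p\Omega$, $Y\cdot\nabla m\geq0$ in $\Ob$, and $Y\cdot\nabla m\geq\Lambda$ on that set. By compactness there is $\delta>0$ with
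\begin{equation}\label{eq:Y}
2Y\cdot\nabla m-\delta|Y|^2+m_-\geq\Lambda\qquad\text{on }\{m\leq0\}.
\end{equation}
Let $g(s)=s$ for $s\leq\delta$ and $g(s)=\delta e^{s/\delta-1}$ for $s\geq\delta$. Then $g'\geq1$ is continuous and nondecreasing, and $g\leq\delta g'$. With $\Gamma(s)=\int_0^sg$, put
$$H(\rho)=\int\big(\Gamma(w)-\Gamma(m_-)\big),\qquad I(\rho)=\int\rho\,\big(g'(w)|\nabla w|^2+wg(w)\big).$$
Entropies of this general form are studied in \cite{ACM}. We have $I\geq\D$, and $\E\leq H\leq C_M\E$ for $0\leq\rho\leq M$. We claim that
\begin{equation}\label{eq:claim}
\liminf_{n\to\infty}I_n/H_n\geq\Lambda
\end{equation}
for every sequence of admissible densities $\rho_n\leq M$ with $0<H_n\to0$, where $H_n=H(\rho_n)$ and $I_n=I(\rho_n)$.

To prove this we may assume that $I_n/H_n$ has a finite limit and that $\theta(\rho_n)\geq1/2$. In particular $\D(\rho_n)\leq CH_n$. We denote by $H_n^+,I_n^+$ the contributions of $\omega$ to these integrals, and by $H_n^-,I_n^-$ those of $\{m\leq0\}$.

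\emph{Step 2: no concentration outside the habitat or at its edge.} For small $\eta>0$, \eqref{eq:hardy2} and \eqref{eq:up} give
$$\int_{\{|m|\leq\eta\}}\sigma_n^2\leq C\sqrt\eta\,H_n+C_\eta H_n^{q/2}.$$
On $\{m<-\eta,\ \sigma_n\leq\eta^2\}$ we have $\sigma_n^2\leq\eta\rho_nm_-$, and $|\{\sigma_n>\eta^2\}|\leq C_\eta H_n^{q/2}$. Altogether,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\frac1{H_n}\int_{\{m\leq\eta\}}\sigma_n^2\leq C\sqrt\eta,
\qquad\text{hence}\qquad\int_{\{m\leq0\}}\sigma_n^2=o(H_n).
\end{equation}

\emph{Step 3: the hostile region.} On $\{m\leq0\}$ we have $w_n=m_-+\rho_n$, so
\begin{gather*}
g'(w_n)|\nabla w_n|^2\geq\frac{g(m_-)}\delta|\nabla w_n|^2\geq g(m_-)\big(-2Y\cdot\nabla w_n-\delta|Y|^2\big),\\
w_ng(w_n)\geq m_-g(m_-),\qquad\Gamma(w_n)-\Gamma(m_-)\leq\rho_ng(m_-)+C\sigma_n^2.
\end{gather*}
We apply \eqref{eq:X} with $X=g(m_-)Y$, followed by \eqref{eq:Y} and \eqref{eq:tail}:
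\begin{equation}\label{eq:minus}
I_n^-\geq\int\rho_ng(m_-)\big(2Y\cdot\nabla m-\delta|Y|^2+m_-\big)-o(H_n)\geq\Lambda H_n^--o(H_n).
\end{equation}

\emph{Step 4: the habitat.} Along a subsequence, $\phi_n=\sigma_n/\sqrt{H_n}$ converges weakly in $L^2(\omega)$ to some $\phi$. Let $G\subset\Omega$ be a finite union of Lipschitz domains with $\overline G\subset\omega$. Let $0<s\leq\frac12\inf_Gm$ and $\psi_n=\max\{\sigma_n,-s\}/\sqrt{H_n}$. By \eqref{eq:down}, the set $G\cap\{\sigma_n<-s\}$ has measure $o(H_n)$, and on the rest of $G$ we have $\rho_n\geq m-s$. Therefore $\psi_n-\phi_n\to0$ in $L^2(G)$ and
$$\int_G(m-s)\big(|\nabla\psi_n|^2+\psi_n^2\big)\leq I_n^+/H_n+o(1).$$
By Rellich's theorem $\phi\in H^1(G)$ and $\phi_n\to\phi$ in $L^2(G)$. By \eqref{eq:tail} the convergence is strong in $L^2(\omega)$. Since $|\{\sigma_n>\delta\}|=o(H_n)$, this gives $H_n^+/H_n\to\frac12\int_\omega\phi^2$. Using lower semicontinuity, and then letting $s\to0$ and $G$ exhaust $\omega\cap\Omega$, we also get
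$$\int_\omega m\,(|\nabla\phi|^2+\phi^2)\leq\liminf_{n\to\infty}I_n^+/H_n.$$

The left-hand side is at least $\lambda\int_\omega\phi^2$. To see this we may assume, by truncation, that $\phi$ is bounded. Consider on $\omega$ the logarithmic cutoff
$$\chi_\eta=\min\Big\{1,\frac{(\log(m/\eta^2))_+}{\log(1/\eta)}\Big\},\qquad0<\eta<\tfrac12.$$
As $\nabla m\neq0$ on $Z$, we have $|\{0<m<s\}|\leq Cs$ for all $s>0$, so $\int m|\nabla\chi_\eta|^2\leq C/\log(1/\eta)$. The function $\chi_\eta\phi$, extended by zero, lies in $H^1(\Omega)$ and has compact support in $\omega$. By density it satisfies the inequality defining $\lambda$, and we let $\eta\to0$.

Thus $I_n^+\geq2\lambda H_n^+-o(H_n)$, which together with \eqref{eq:minus} proves \eqref{eq:claim}.

\emph{Step 5: the upper bound.} The solution $\hat\rho$ from the proof of Theorem~\ref{th:all} is bounded, and $H(\hat\rho(t))\to0$. Let $\Lambda'<\Lambda$. By Lemma~\ref{lem:basic}(b) and \eqref{eq:claim},
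$$\frac d{dt}H(\hat\rho)=-I(\hat\rho)\leq-\Lambda'H(\hat\rho)\qquad\text{for a.e.\ large }t.$$
Since $\|\rho-m\one_U\|_{L^2}^2\leq2H(\hat\rho)$, we obtain \eqref{eq:upper}.

\emph{Step 6: the lower bound.} Let $\rho_0\geq m_++k_0$, so that $w\geq0$ and $U=\omega$. Take $\phi$ as in the definition of $\lambda$, with $\int\phi^2=1$. Moser's test function $\phi^2/(w+\eps)$ gives
\begin{align*}
\frac d{dt}\int\phi^2\log(w+\eps)
&=\int\rho\Big(\frac{\phi^2|\nabla w|^2}{(w+\eps)^2}-\frac{2\phi\nabla\phi\cdot\nabla w}{w+\eps}-\frac{\phi^2w}{w+\eps}\Big)\\
&\geq-\int\rho\,(|\nabla\phi|^2+\phi^2).
\end{align*}
We integrate in time, apply Jensen's inequality and let $\eps\to0$:
$$\log\int\phi^2\sigma(t)\geq\log k_0-\int_0^t\!\!\int\rho\,(|\nabla\phi|^2+\phi^2).$$
By \eqref{eq:alg} the last integral equals $t\int m(|\nabla\phi|^2+\phi^2)+o(t)$. Optimizing in $\phi$ yields $\liminf_{t\to\infty}\frac1t\log\|\sigma(t)\|_{L^2}\geq-\lambda$, which matches \eqref{eq:upper} when $\kappa\geq2\lambda$.
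\end{proof}

\section{Appendix}\label{sec:app}

We prove Lemma~\ref{lem:basic}. We use the standard chain rule
$$\frac d{dt}\int\psi\,\Gamma(z)=\langle\p_tz,\psi\,\Gamma'(z)\rangle,$$
valid for bounded $z\in L^2(0,T;H^1)$ with $\p_tz\in L^2(0,T;(H^1)^*)$, Lipschitz $\psi(x)$ and locally Lipschitz $\Gamma'$. With $z=w$ and $\psi=1$ it gives part (b).

\subsection*{Existence}
Let $k=\|\rho_0-m\|_\infty$, $M=k+\|m\|_\infty$ and $a(s)=\min\{s_+,M\}$. Fix $T>0$ and $\eps\in(0,1)$. Linear parabolic theory and Schauder's theorem in $L^2((0,T)\times\Omega)$ provide a solution $\rho=m+w$, with $\rho(0)=\rho_0$, of the uniformly parabolic problem
$$\langle\p_t\rho,\varphi\rangle=-\int\big((a(\rho)+\eps)\nabla w\cdot\nabla\varphi+a(\rho)w\varphi\big),\qquad\varphi\in H^1(\Omega).$$
Testing with $(w-k)_+$ and $(w+k)_-$ shows that $|w|\leq k$, so $a(\rho)=\rho_+$. The test function $-\rho_-$ gives
$$\frac d{dt}\int\rho_-^2+\eps\int|\nabla\rho_-|^2\leq\eps\int|\nabla m|^2.$$
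As in \cite{KMV2}, a logarithmic test function controls the rest of the gradient. With $\varphi=\log(\rho_++\eps)$ and $L_\eps(s)=\int_0^s\log(z_++\eps)\,dz$ we find
$$\frac d{dt}\int L_\eps(\rho)=-\int\nabla w\cdot\nabla\rho_+-\int\rho_+w\log(\rho_++\eps)\leq-\frac12\int|\nabla\rho_+|^2+C_M.$$
Uniformly in $\eps$, the function $L_\eps$ is bounded on $[0,M]$ and bounded below on $[-M,M]$. Hence $\rho$ is bounded in $L^\infty\cap L^2(0,T;H^1)$, $\p_t\rho$ is bounded in $L^2(0,T;(H^1)^*)$, and $\rho_-\to0$ in $L^2$ as $\eps\to0$. By the Aubin-Lions lemma, a subsequence converges strongly in $L^2$ and weakly in $L^2(0,T;H^1)$ to a nonnegative solution of \eqref{eq:weak} on $(0,T)$. By the uniqueness proved next, these solutions define a global one.

\subsection*{Comparison and uniqueness}
Let $\rho$ be a solution and $\tilde\rho$ a supersolution in the same class, meaning that \eqref{eq:weak} holds with $\geq$ for $\varphi\geq0$. Put $z=\rho-\tilde\rho$ and $h_\eps(s)=\min\{s_+/\eps,1\}$. The difference of the fluxes is $\rho\nabla z+z\nabla\tilde w$. Testing with $h_\eps(z)$, we obtain on bounded time intervals
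$$\frac d{dt}\int\Big(\int_0^zh_\eps(s)\,ds\Big)\leq\int_{\{0<z<\eps\}}|\nabla\tilde w||\nabla z|+C\int z_+.$$
After integration in time, the first term on the right tends to zero with $\eps$ by dominated convergence. Gr\"onwall's lemma then shows that $z(0)\leq0$ implies $z\leq0$. This proves comparison and uniqueness. The flux of $(m+k)_+$ vanishes and its reaction term is $-k(m+k)_+$. So it is a stationary supersolution for $k\geq0$ and a solution for $k=0$, and part (a) follows.

\subsection*{Monotonicity of the occupancy}
Let $z=m\one_{\omega_i}-\rho$. The set $\{z>0\}$ lies in $\omega_i$, where $w=-z$. Therefore
$$\frac d{dt}\int\Big(\int_0^zh_\eps(s)\,ds\Big)=-\int\rho\,\big(h_\eps'(z)|\nabla z|^2+zh_\eps(z)\big)\leq0.$$
Letting $\eps\to0$, we see that $\int z_+=\int_{\omega_i}(m-\min\{\rho,m\})$ is nonincreasing. This is part (c).

\end{document}
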